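\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\mgrade}{m-grade}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\chara}{char}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Binomial and universal systems of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog and Moradi proved that a monomial ideal is of K\"onig type exactly when its quotient ring has a system of parameters made of differences of variables. We extend this to a min-max theorem for every ideal $I$ in the maximal ideal $(x_1,\ldots,x_n)$ of a polynomial ring over any field. We define a matching number $\nu(I)$, and show that $n-\nu(I)$ is the least number of binomials, of any degrees, which cut $V(I)$ down to dimension zero at the origin. It is also the least height of a binomial ideal which does so. It follows that a monomial ideal or a binomial edge ideal admits a binomial system of parameters only if it is of K\"onig type. We also show that, as a module over its universal system of parameters, every face ring is isomorphic to the face ring of the barycentric subdivision. This proves a conjecture of Adams and Reiner.
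\end{abstract}

\keywords{System of parameters, binomial ideal, K\"onig type, face ring}
\subjclass[2020]{Primary 13C15; Secondary 13F55, 13F65, 05E40}

\maketitle

\section*{Introduction}

Reduction modulo a system of parameters, sop for short, turns many questions about a ring into questions about a ring of finite length. For rings coming from combinatorics this is most useful when the parameters have a simple form, since generic parameters destroy the combinatorial structure. Two kinds of parameters respect it particularly well. Binomials merely identify monomials up to scalars, and elementary symmetric polynomials are fixed by all symmetries of a simplicial complex. Both kinds were studied by Herzog and Moradi in \cite{HM}.

Let $K$ be a field and $S=K[x_1,\ldots,x_n]$, with graded maximal ideal $\mm$. For a monomial ideal $I$, let $\mgrade(I)$ be the largest number of pairwise coprime monomials in $I$. A nonzero monomial ideal is of \emph{K\"onig type} if $\mgrade(I)=\height I$. By \cite[Theorem 2.3]{HM} this happens if and only if $S/I$ has a sop consisting of differences $x_i-x_j$. Herzog, Hibi and Moradi \cite{HHM} then defined graded ideals of K\"onig type by means of initial monomials. They attached to such an ideal a sequence of variables and differences of variables, which is a sop for the initial ideal but not always for the ideal itself. Linear sop's with few terms had been studied earlier by Eisenbud and Sturmfels \cite{ES1}, who expressed the least total number of terms through the Chow form. For monomial ideals, linear sop's with coefficients $0$ and $1$ are the subject of recent work of Contreras, Reyes and Villarreal \cite{CRV}.

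The theorem of Herzog and Moradi has three restrictions: the ideal is monomial, the parameters are differences of variables, and only the extremal case $\mgrade(I)=\height I$ is described. In Section~\ref{sec:crit} we remove all three. Let $0\neq I\subseteq\mm$ be any ideal, and let dimensions and heights be taken at the origin. For $B\subseteq[n]$, let $I_B$ be obtained from $I$ by setting $x_i=0$ for $i\notin B$. We define $\nu(I)$ to be the largest number of pairwise disjoint subsets of $[n]$ such that $\height I_B\geq t$ whenever $B$ is a union of $t$ of them. For a monomial ideal this is $\mgrade(I)$. Our main result, Theorem~\ref{main}, gives
\begin{align*}
n-\nu(I)&=\min\{r:\ \dim S/(I,f_1,\ldots,f_r)=0 \text{ for some binomials } f_k\in\mm\}\\
&=\min\{\height J:\ J\subseteq\mm \text{ a binomial ideal with } \dim S/(I+J)=0\}.
\end{align*}
The minimum is attained by binomials $x_i-x_j^N$. It is attained by linear binomials if $K$ is infinite, and by differences of variables if $I$ is monomial. In particular, $S/I$ has a binomial sop if and only if $\nu(I)=\height I$. The proof uses a variant of a criterion from \cite{ES1} and the face structure of toric varieties. Lower bounds of covering type are known for a different problem, that of generating a binomial ideal up to radical by binomials; see \cite{Ka}. Corollary~\ref{terms} shows what happens beyond the extremal case. If $\delta=\height I-\nu(I)$, then there is a sop whose elements have at most $2\delta+2$ terms each, and this bound is sharp for every $\delta$.

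In Section~\ref{sec:konig} we compute $\nu(I)$ for two classes of ideals. For monomial ideals we recover \cite[Theorem 2.3]{HM} with a much stronger converse, see Corollary~\ref{monomial}. An example shows that for general graded ideals the existence of a binomial sop cannot be detected by the K\"onig property of initial ideals. For the binomial edge ideal $J_G$ of a graph $G$, we prove in Theorem~\ref{edge} that $\nu(J_G)$ is the largest number of edges in a union of vertex disjoint paths of $G$. It was shown in \cite{HHM} that binomial edge ideals of K\"onig type have a sop of variables and differences of variables. We obtain the converse, even for binomials of arbitrary degree.

Section~\ref{sec:universal} concerns the universal sop $p_1,\ldots,p_d$ of a face ring $K[\Delta]$ from \cite[Theorem 3.1]{HM}, which also occurs in \cite{DEP}, \cite{GS} and \cite{Sm}. The length of $K[\Delta]/(p_1,\ldots,p_d)$ is determined in \cite[Corollary 3.3]{HM} when $\Delta$ is Cohen--Macaulay. Adams and Reiner \cite[Conjecture 6.1]{AR} conjectured that, for every $\Delta$, the graded Betti numbers of $K[\Delta]$ over $K[p_1,\ldots,p_d]$ agree with those of the barycentric subdivision over its colorful parameters. Murai asked whether the two modules are even equivariantly isomorphic. Blum-Smith and Marques \cite{BM} showed that the answer is no in general, and yes for Cohen--Macaulay complexes in characteristic prime to the order of the automorphism group. Recently the conjecture was proved in \cite{AGR} for complexes with at most two minimal nonfaces of cardinality at least two. In Theorem~\ref{iso} we show that the two modules are always isomorphic, and equivariantly so if $\chara K=0$ or $\chara K>d$. The conjecture follows in every characteristic, and with it a formula for the length of $K[\Delta]/(p_1,\ldots,p_d)$ for all $\Delta$.

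\section{A criterion for binomial systems of parameters in terms of matchings}
\label{sec:crit}

In this section we prove the min-max theorem. Throughout, $K$ is an arbitrary field and all ideals of $S$ are contained in $\mm$. \emph{Dimensions and heights are computed after localizing at the origin}, and a sop of $S/I$ is a sequence in $\mm$ which is a sop of $(S/I)_\mm$. For graded ideals and homogeneous elements these are the usual notions. We say that $J$ is \emph{complementary} to $I$ if $\dim S/(I+J)=0$. A \emph{binomial} is an element of $\mm$ with at most two terms. Its coefficients are arbitrary and it need not be homogeneous. A \emph{binomial ideal} is an ideal generated by binomials.

For $B\subseteq[n]$ we set $S_B=K[x_i: i\in B]$ and $P_B=(x_i:i\in B)\subseteq S$. We write $I_B$ for the image of $I$ in $S_B=S/P_{[n]\setminus B}$. Then $\height I_B=|B|-\dim S_B/I_B$. Setting one variable equal to zero lowers the dimension by at most one, and hence
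\begin{equation}
\label{monotone}
\height I_B\leq \height I_{B'}\quad\text{for } B\subseteq B'.
\end{equation}

Given pairwise disjoint sets $B_1,\ldots,B_m\subseteq[n]$ and $T\subseteq[m]$, we put $B_T=\bigcup_{j\in T}B_j$. We call $B_1,\ldots,B_m$ a \emph{matching} of $I$ if
\[
\height I_{B_T}\geq |T|\quad\text{for all } T\subseteq[m].
\]
The members of a matching are nonempty, and a subfamily of a matching is a matching. The largest size of a matching is the \emph{matching number} $\nu(I)$. If $I\neq0$, then $1\leq\nu(I)\leq\height I$, where the second inequality comes from (\ref{monotone}).

The first result is a version modulo $I$ of the criterion of Eisenbud and Sturmfels for setwise systems of parameters \cite[Proposition 1.4]{ES1}. We give a proof which also works over finite fields.

\begin{Proposition}
\label{supports}
Let $I\subseteq\mm$ be an ideal and let $A_1,\ldots,A_r$ be nonempty subsets of $[n]$. The following conditions are equivalent:
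\begin{enumerate}
\item[(a)] There are $f_k\in P_{A_k}$ such that $(f_1,\ldots,f_r)$ is complementary to $I$.
\item[(b)] $\dim S_B/I_B\leq|\{k: A_k\cap B\neq\emptyset\}|$ for all $B\subseteq[n]$.
\end{enumerate}
If they hold, then the $f_k$ can be chosen of the form
\[
x_{i_1}-x_{i_2}^{N_2}-\cdots-x_{i_t}^{N_t},\quad\text{where } A_k=\{i_1,\ldots,i_t\}\text{ and } N_s\geq1.
\]
If $K$ is infinite, they can also be chosen of the form $x_{i_1}-c_2x_{i_2}-\cdots-c_tx_{i_t}$ with $c_s\in K^*$.
\end{Proposition}

\begin{proof}
(a)$\Rightarrow$(b): The images of the $f_k$ in $S_B$ generate an ideal complementary to $I_B$, and the image of $f_k$ is zero if $A_k\cap B=\emptyset$. So (b) follows from Krull's height theorem.

(b)$\Rightarrow$(a): We use induction on $r$. If $r=0$, take $B=[n]$ in (b). Let $r>0$ and $A_r=\{i_1,\ldots,i_t\}$. Let $\mathcal Q$ be the finite set of primes $Q\subseteq\mm$ which are minimal over $I+P_{[n]\setminus B}$ for some $B\subseteq[n]$.

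We construct $g_1,\ldots,g_t$ such that a prime $Q\in\mathcal Q$ contains $g_s$ only if it contains $x_{i_1},\ldots,x_{i_s}$. Put $g_1=x_{i_1}$. For $s>1$ we try $g_s=g_{s-1}-x_{i_s}^N$. If $x_{i_s}\in Q$, then the requirement for $Q$ holds for every $N\geq1$. If $x_{i_s}\notin Q$, then $g_{s-1}-x_{i_s}^N\in Q$ for at most one $N$. Indeed, two such exponents $N<N'$ would give $x_{i_s}^N(1-x_{i_s}^{N'-N})\in Q\subseteq\mm$, which is impossible. Hence all large $N$ work. If $K$ is infinite we may take $g_s=g_{s-1}-cx_{i_s}$ instead, since each $Q$ excludes at most one value of $c$. We set $f_r=g_t$.

It suffices to show that (b) holds for the ideal $(I,f_r)$ and the sets $A_1,\ldots,A_{r-1}$. Fix $B$, and let $a$ be the number of $k<r$ with $A_k\cap B\neq\emptyset$. We must show that $\dim S/(Q,f_r)\leq a$ for each minimal prime $Q\subseteq\mm$ of $I+P_{[n]\setminus B}$. If $P_{A_r}\subseteq Q$, then (b) applied to $B\setminus A_r$ gives $\dim S/Q\leq a$. Otherwise $f_r\notin Q$, and (b) applied to $B$ gives $\dim S/(Q,f_r)\leq\dim S/Q-1\leq a$.
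\end{proof}

To treat binomial ideals with arbitrarily many generators we need a fact about cones. It is close to Gr\"unbaum's theorem that the boundary complex of a polytope refines that of a simplex \cite[Section 11.1]{Gr}.

\begin{Lemma}
\label{flag}
Let $C$ be a pointed polyhedral cone of dimension $s$, and let $\{0\}=F_0\subset F_1\subset\cdots\subset F_s=C$ be faces with $\dim F_j=j$. For each $T\subseteq[s]$ there is a face $E$ of $C$ with $\dim E=|T|$ and
\[
E\setminus\{0\}\subseteq\bigcup_{j\in T}(F_j\setminus F_{j-1}).
\]
\end{Lemma}

\begin{proof}
We define faces $E_j$ of $F_j$, starting with $E_0=\{0\}$. If $j\notin T$, let $E_j=E_{j-1}$. Let $j\in T$. Modulo the linear span of $E_{j-1}$, the cone $F_j$ is pointed and has the image of $F_{j-1}$ as a proper face. One of its extreme rays lies outside this face. This ray corresponds to a face $E_j$ of $F_j$ which has $E_{j-1}$ as a facet and is not contained in $F_{j-1}$. Then $E_j\cap F_{j-1}$ is a proper face of $E_j$ containing $E_{j-1}$, so it equals $E_{j-1}$. Thus $E_j\setminus E_{j-1}\subseteq F_j\setminus F_{j-1}$, and $E=E_s$ has the required properties.
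\end{proof}

\begin{Theorem}
\label{main}
Let $0\neq I\subseteq\mm$ be an ideal and $1\leq m\leq n$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\nu(I)\geq m$.
\item[(b)] Some $n-m$ elements of the form $x_i-x_j^N$, with $i\neq j$ and $N\geq1$, generate an ideal complementary to $I$.
\item[(c)] Some $n-m$ binomials generate an ideal complementary to $I$.
\item[(d)] Some $n-m$ polynomials, each lying in an ideal generated by at most two variables, generate an ideal complementary to $I$.
\item[(e)] Some binomial ideal $J$ with $\height J\leq n-m$ is complementary to $I$.
\end{enumerate}
If $K$ is infinite, then in {\em (b)} one may use elements $x_i-cx_j$ with $c\in K^*$ instead. If $I$ is a monomial ideal, then over any field one may use elements $x_i-x_j$.
\end{Theorem}

\begin{proof}
The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear, and (c)$\Rightarrow$(e) is Krull's height theorem.

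(a)$\Rightarrow$(b): Let $B_1,\ldots,B_m$ be a matching. By (\ref{monotone}) we may enlarge $B_1$ and assume that the $B_j$ partition $[n]$. Choose a tree on each vertex set $B_j$, and let $A_1,\ldots,A_{n-m}$ be the edges of these trees. We check condition (b) of Proposition~\ref{supports}.

Let $B\subseteq[n]$ and $T=\{j: B_j\subseteq B\}$. If $j\in T$, then all $|B_j|-1$ edges of the $j$th tree meet $B$. If $j\notin T$, root the $j$th tree at a vertex outside $B$. The edges joining the vertices of $B\cap B_j$ to their parents are $|B\cap B_j|$ distinct edges meeting $B$. Hence at least $|B|-|T|$ of the $A_k$ meet $B$. On the other hand, (\ref{monotone}) gives
\[
\dim S_B/I_B=|B|-\height I_B\leq|B|-\height I_{B_T}\leq|B|-|T|.
\]
Proposition~\ref{supports} now yields (b), and also its variant for infinite fields.

Suppose that $I$ is monomial. Since $I_{B_j}\neq0$, there is a monomial $u_j\in I\cap S_{B_j}$. Modulo the differences of variables given by the edges $A_k$, the ring $S$ becomes a polynomial ring in $m$ variables, and $u_j$ becomes a power of the $j$th variable. So these differences generate an ideal complementary to $I$.

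(d)$\Rightarrow$(a): Let the polynomials be $f_k\in P_{A_k}$, with $1\leq|A_k|\leq2$. Regard $A_1,\ldots,A_{n-m}$ as the edges of a graph on $[n]$, with loops and multiple edges allowed. For each connected component, the number of vertices minus the number of edges is at most $1$, and these differences add up to $m$. So there are $m$ components with difference $1$. Let $B_1,\ldots,B_m$ be their vertex sets. For $T\subseteq[m]$, exactly $|B_T|-|T|$ of the $A_k$ meet $B_T$. By Proposition~\ref{supports} we get $\dim S_{B_T}/I_{B_T}\leq|B_T|-|T|$, that is, $\height I_{B_T}\geq|T|$.

(e)$\Rightarrow$(a): Dimensions at the origin do not change under field extension, so we may assume that $K$ is algebraically closed. Choose a minimal prime $P\subseteq\mm$ of $J$ with $s=\dim S/P\geq m$. By \cite[Theorem 6.1 and Corollary 2.6]{ES2}, every minimal prime of a binomial ideal over an algebraically closed field is the kernel of a monomial map. Precisely, there are a set $Z\subseteq[n]$, and elements $c_i\in K^*$ and $a_i\in\mathbb Z^s$ for $i\in Z$, such that $P$ is the kernel of
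\[
\pi\colon S\to K[t_1^{\pm1},\ldots,t_s^{\pm1}],\qquad
\pi(x_i)=\begin{cases}c_it^{a_i},& i\in Z,\\ 0,& i\notin Z.\end{cases}
\]
A nontrivial relation $\sum\lambda_ia_i=0$ with nonnegative integers $\lambda_i$ would give an element $x^\lambda-c^\lambda$ of $P$ outside $\mm$. Hence all $a_i$ are nonzero, and they generate a pointed cone $C$ of dimension $s$.

For a face $E$ of $C$ let $Z(E)=\{i\in Z: a_i\in E\}$. We claim that
\begin{equation}
\label{face}
\height I_{Z(E)}\geq\dim E.
\end{equation}
Let $\rho_E$ be the $K$-linear endomorphism of the semigroup ring $\pi(S)$ which fixes $t^a$ for $a\in E$ and kills the other monomials. It is a ring homomorphism because $E$ is a face. Put $B=Z(E)$. The map $\rho_E\pi$ factors through $S_B$, and we let $Q$ be its kernel in $S_B$. Then $Q$ is a prime containing $J_B$. Its elements vanish at the origin, since $\rho_{\{0\}}\rho_E\pi$ is evaluation at the origin. The $a_i$ with $i\in B$ generate $E$, so $\dim S_B/Q=\dim E$. Since $J_B$ is complementary to $I_B$, the origin is an isolated point of $V(I_B)\cap V(Q)$. The affine dimension theorem \cite[Proposition I.7.1]{Ha} therefore gives $\dim S_B/I_B+\dim S_B/Q\leq|B|$, which is (\ref{face}).

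Choose a complete flag $F_0\subset\cdots\subset F_s$ of faces of $C$, and set $B_j=Z(F_j)\setminus Z(F_{j-1})$. These sets are pairwise disjoint. For $T\subseteq[s]$, Lemma~\ref{flag} provides a face $E$ with $\dim E=|T|$ and $Z(E)\subseteq B_T$. By (\ref{monotone}) and (\ref{face}) we obtain $\height I_{B_T}\geq|T|$. Thus $\nu(I)\geq s\geq m$.
\end{proof}

Let $b(I)$ denote the least number of binomials generating an ideal complementary to $I$. Theorem~\ref{main} says that
\begin{equation}
\label{minmax}
b(I)+\nu(I)=n,
\end{equation}
and that $b(I)$ is also the least height of a binomial ideal complementary to $I$. When there is no binomial sop, the difference between the height and the matching number still controls how sparse a sop can be.

\begin{Corollary}
\label{terms}
Let $0\neq I\subseteq\mm$, $d=\dim S/I$ and $\delta=\height I-\nu(I)$. Then
\begin{enumerate}
\item[(a)] $S/I$ has a sop consisting of binomials if and only if $\delta=0$.
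\item[(b)] If $f_1,\ldots,f_d$ is a sop and $f_k$ has $t_k$ terms, then $\sum_{k=1}^d\lfloor(t_k-1)/2\rfloor\geq\delta$.
\item[(c)] $S/I$ has a sop whose elements have at most $2\delta+2$ terms each. If $K$ is infinite, they can be chosen to be linear forms.
\end{enumerate}
\end{Corollary}

\begin{proof}
By (\ref{minmax}) we have $b(I)=d+\delta$, which proves (a).

(b) Each $f_k$ is a sum of $\lceil t_k/2\rceil=1+\lfloor(t_k-1)/2\rfloor$ binomials. All these binomials together generate an ideal complementary to $I$, so there are at least $d+\delta$ of them.

(c) By Theorem~\ref{main} there are two-element sets $A_1,\ldots,A_{d+\delta}$ which satisfy the conditions of Proposition~\ref{supports}. Put $D=A_{d+1}\cup\cdots\cup A_{d+\delta}$ and $A_k'=A_k\cup D$ for $k\leq d$. If $B$ meets $D$, then it meets all $d$ sets $A_k'$, and $\dim S_B/I_B\leq d$. Otherwise $B$ meets as many of the $A_k'$ as of the $A_k$. So Proposition~\ref{supports} applies to $A_1',\ldots,A_d'$, and $|A_k'|\leq2\delta+2$.
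\end{proof}

\section{Binomial systems of parameters applied to monomial ideals and binomial edge ideals}
\label{sec:konig}

In this section we compare the condition $\nu(I)=\height I$ with the K\"onig properties of \cite{HM} and \cite{HHM}. We begin with monomial ideals.

\begin{Corollary}
\label{monomial}
Let $0\neq I\subseteq\mm$ be a monomial ideal and $d=\dim S/I$. Then $\nu(I)=\mgrade(I)$, and hence $b(I)=n-\mgrade(I)$. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $I$ is of K\"onig type.
\item[(b)] $S/I$ has a sop consisting of differences of variables.
\item[(c)] $S/I$ has a sop consisting of binomials.
\item[(d)] $S/I$ has a sop consisting of elements $gx_i+hx_j$ with $g,h\in S$.
\item[(e)] Some binomial ideal of height at most $d$ is complementary to $I$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If $B_1,\ldots,B_m$ is a matching, then each $S_{B_j}$ contains a monomial of $I$, and these monomials are pairwise coprime. Conversely, the supports of pairwise coprime monomials of $I$ form a matching, since any $t$ of these monomials generate an ideal of height $t$. Thus $\nu(I)=\mgrade(I)$. The rest is (\ref{minmax}) and Theorem~\ref{main} with $m=\height I$.
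\end{proof}

The equivalence of (a) and (b) is \cite[Theorem 2.3]{HM}. In (c) one cannot allow trinomials. The ideal $(x_1x_2,x_1x_3,x_2x_3)$ is not of K\"onig type, but it has the sop $x_1+x_2+x_3$.

More generally, let $I$ be the edge ideal of the complete graph on $n\geq 2$ vertices. Then $d=1$ and $\delta=n-1-\lfloor n/2\rfloor=\lfloor(n-1)/2\rfloor$. A parameter cannot vanish on a coordinate axis, so it has at least $n$ terms, and $x_1+\cdots+x_n$ is a parameter. Taking $n$ even, we see that the bounds in Corollary~\ref{terms}(b) and (c) are attained for every $\delta$.

Following \cite{HHM}, a graded ideal $I$ of height $h$ is of K\"onig type if some $h$ members of a minimal homogeneous generating set have pairwise coprime initial monomials for some monomial order $<$. In that case $\ini_<(I)$ is of K\"onig type as well.

\begin{Remark}
\label{initial}
Let $0\neq I\subseteq\mm$ be a graded ideal. Then $\nu(I)\geq\mgrade(\ini_<(I))$ for every monomial order $<$. In particular, $S/I$ has a binomial sop if some initial ideal of $I$ is of K\"onig type. The converse is false, even for a sop consisting of differences of variables.
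\end{Remark}

\begin{proof}
Let $g_1,\ldots,g_m\in I$ have initial monomials with pairwise disjoint supports $B_1,\ldots,B_m$. For $j\in T$, the image of $g_j$ in $S_{B_T}$ has the same initial monomial as $g_j$. Hence $\height I_{B_T}=\height\ini_<(I_{B_T})\geq|T|$. The second assertion follows from Corollary~\ref{terms}(a). Over an infinite field it can also be deduced from \cite[Proposition 2.8]{ES1} and \cite[Theorem 2.3]{HM}.

For the last assertion consider the ideal
\[
I=(x_1x_2,\,x_3x_4)\cap(x_1-x_4,\,x_2x_3)\subset K[x_1,x_2,x_3,x_4]
\]
of height $2$. The sequence $x_1-x_2,\,x_3-x_4$ is a sop modulo each of the two intersected ideals, and hence modulo $I$. Let $<$ be a monomial order. By the symmetry $x_i\mapsto x_{5-i}$ we may assume that $x_1>x_4$. Then $\ini_<(I)\subseteq(x_1x_2,x_3x_4)\cap(x_1,x_2x_3)$. Two coprime monomials in $(x_1x_2,x_3x_4)$ must have the supports $\{1,2\}$ and $\{3,4\}$, and a monomial with support $\{3,4\}$ does not lie in $(x_1,x_2x_3)$. So $\ini_<(I)$ is not of K\"onig type.
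\end{proof}

For binomial edge ideals the converse does hold. Let $G$ be a simple graph on $[n]$ with at least one edge. For the rest of this section $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and we regard the members of a matching as sets of variables. The \emph{binomial edge ideal} of $G$ is
\[
J_G=(x_vy_w-x_wy_v:\ \{v,w\}\in E(G)).
\]
Let $\lambda(G)$ be the largest number of edges in a union of vertex disjoint paths of $G$. Then $p(G)=n-\lambda(G)$ is the least number of vertex disjoint paths covering $[n]$, where a single vertex counts as a path. It is shown in \cite[Section 3]{HHM} that $J_G$ is of K\"onig type if and only if $\lambda(G)=\height J_G$. These ideals are studied further in \cite{La} and \cite{Wi}.

\begin{Theorem}
\label{edge}
We have $\nu(J_G)=\lambda(G)$ and $b(J_G)=n+p(G)$. In particular,
\begin{enumerate}
\item[(a)] $S/J_G$ has a sop consisting of binomials if and only if $J_G$ is of K\"onig type;
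\item[(b)] $G$ has a Hamiltonian path if and only if some $n+1$ binomials generate an ideal complementary to $J_G$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By (\ref{minmax}) and Corollary~\ref{terms}(a) it suffices to prove that $\nu(J_G)=\lambda(G)$.

For the inequality $\nu(J_G)\geq\lambda(G)$ we use the linear forms of \cite{HHM}. Cover $[n]$ by $p(G)$ disjoint paths. For each path $v_1,\ldots,v_r$ take the forms $y_{v_1}$, $x_{v_r}$ and $x_{v_i}-y_{v_{i+1}}$ for $i<r$. Consider a common zero of $J_G$ and these forms over the algebraic closure of $K$. If $y_{v_i}=0$ and $i<r$, then $x_{v_i}^2=x_{v_i}y_{v_{i+1}}=x_{v_{i+1}}y_{v_i}=0$, and so $x_{v_i}=y_{v_{i+1}}=0$. By induction all coordinates vanish. Hence $b(J_G)\leq n+p(G)=2n-\lambda(G)$, and (\ref{minmax}) gives the inequality.

For the opposite inequality we need some terminology. An \emph{arc} is an ordered pair $(v,w)$ with $\{v,w\}\in E(G)$. It \emph{uses} the variables $x_v$ and $y_w$, and it \emph{lies in} a set $B$ of variables if $x_v,y_w\in B$. A set $M$ of arcs is \emph{admissible} if no variable is used twice. The components of an admissible set are directed paths and directed cycles, where cycles of length two are allowed and isolated vertices are ignored. Let $\rk M$ be the number of arcs of $M$ minus the number of its cycles. Deleting one arc from each cycle shows that $\rk M\leq\lambda(G)$.

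We shall use the following observation.
\begin{enumerate}
\item[($*$)] Let $N$ be an admissible set consisting only of cycles. If every arc lying in $B$ has both ends on one and the same cycle of $N$, then $\height(J_G)_B\leq\rk N$.
\end{enumerate}
Indeed, let $H$ be the union of the complete graphs on the vertex sets of the cycles. The generator $x_vy_w-x_wy_v$ of $J_G$ has nonzero image in $S_B$ only if $(v,w)$ or $(w,v)$ lies in $B$. Thus $(J_G)_B\subseteq(J_H)_B$. The $2$-minors of a generic $2\times c$ matrix generate an ideal of height $c-1$, so $\height J_H=\rk N$. Now ($*$) follows from (\ref{monotone}).

Let $B_1,\ldots,B_m$ be a matching of $J_G$. Call a nonempty set $T\subseteq[m]$ \emph{good} if there is an admissible set $M_T$ of arcs lying in $B_T$ such that $\rk M_T\geq|T|$ and at most one component of $M_T$ is a path. Since $(J_G)_{B_j}\neq0$, some arc lies in $B_j$, and so each $\{j\}$ is good. Choose a partition of $[m]$ into as few good sets as possible, and let $M$ be the union of the corresponding sets $M_T$. The sets $B_T$ are disjoint, so $M$ is admissible. If every cycle of $M$ is a cycle of one of the $M_T$, then $\lambda(G)\geq\rk M=\sum_T\rk M_T\geq m$, as desired.

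Suppose instead that $M$ has a cycle $C$ which is not a cycle of any $M_T$. Since $C$ is a component of $M$, it is the union of the path components of certain sets $M_{T_1},\ldots,M_{T_k}$. Each of these has only one path component, so $k\geq2$. Put $U=T_1\cup\cdots\cup T_k$ and $N=M_{T_1}\cup\cdots\cup M_{T_k}$. Then $N$ consists of $C$ and the cycles of the $M_{T_i}$, and therefore
\[
\rk N=\sum_{i=1}^k\rk M_{T_i}-1\geq|U|-1.
\]
We show that $U$ is good, which contradicts the choice of the partition. If $\rk N\geq|U|$, take $M_U=N$. Otherwise $\height(J_G)_{B_U}\geq|U|>\rk N$. By ($*$) there is an arc $(v,w)$ lying in $B_U$ whose ends are not on a common cycle of $N$. Delete from $N$ the arc leaving $v$ and the arc entering $w$, as far as these exist. If both exist they belong to different cycles, so the rank does not change. Now add $(v,w)$. The resulting set $M_U$ is admissible, and the new arc together with the opened cycles is its only path component. Since $\rk M_U=\rk N+1\geq|U|$, the set $U$ is good.
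\end{proof}

\section{The universal system of parameters and barycentric subdivisions}
\label{sec:universal}

In this section we determine a face ring as a module over its universal sop. As in \cite{AR} we allow $\Delta$ to be a \emph{simplicial poset}, that is, a finite poset with a least element $\emptyset$ in which each interval $\overline F=[\emptyset,F]$ is a Boolean lattice. Its elements are called faces. We write $|F|$ for the rank of $F$, and $d$ for the largest rank. A \emph{subcomplex} is a nonempty order ideal of $\Delta$.

The \emph{face ring} $K[\Delta]$ has generators $y_F$ for $F\in\Delta$, subject to $y_\emptyset=1$ and
\[
y_Fy_{F'}=y_{F\wedge F'}\sum_Ey_E.
\]
Here $E$ runs over the minimal upper bounds of $F$ and $F'$, and the right hand side is $0$ if there are none. For a simplicial complex this is the Stanley--Reisner ring, with $y_F=\prod_{i\in F}x_i$. By \cite[Lemma 3.4]{St2}, the \emph{standard monomials} $y_{F_1}\cdots y_{F_s}$ with $s\geq0$ and $\emptyset<F_1\leq\cdots\leq F_s$ form a $K$-basis of $K[\Delta]$. We call $F_s$ the \emph{top} of this monomial. The top of $1$ is $\emptyset$.

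The \emph{barycentric subdivision} $\Sd\Delta$ is the order complex of $\Delta\setminus\{\emptyset\}$. We denote the variables of its Stanley--Reisner ring $K[\Sd\Delta]$ by $y_F$ as well, so that the standard monomials are also a basis of this ring. In both rings we set $\deg y_F=|F|$. Both are graded modules over
\[
A=K[z_1,\ldots,z_d],\qquad\deg z_i=i,
\]
where $z_i$ acts as multiplication by $\sum_{|F|=i}y_F$. In $K[\Delta]$ these sums are the universal parameters $p_1,\ldots,p_d$. In $K[\Sd\Delta]$ they are the colorful parameters of \cite{AR}.

A group $H$ of automorphisms of $\Delta$ acts $A$-linearly on both rings. For a face $F$, let $H_F$ be the group of automorphisms of $\overline F$ induced by the stabilizer of $F$. It is a permutation group on the $|F|$ vertices of $F$.

The proof of the next theorem views a face ring as the ring of sections of a sheaf on a poset, as in \cite{Yu} and \cite{Sm}. Lifting an isomorphism one face at a time is familiar from the uniqueness of minimal extension sheaves on fans, see \cite{BBFK} and \cite{BL}.

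\begin{Theorem}
\label{iso}
For every simplicial poset $\Delta$ and every field $K$ there is an isomorphism of graded $A$-modules
\[
K[\Delta]\cong K[\Sd\Delta].
\]
It can be chosen $H$-equivariant if $|H_F|$ is invertible in $K$ for all $F\in\Delta$. This is the case if $\chara K=0$, if $\chara K>d$, or if $\chara K$ does not divide $|H|$.
\end{Theorem}

\begin{proof}
It suffices to prove the equivariant statement, since $H$ may be trivial. For a subcomplex $\Sigma$ we write $M(\Sigma)=K[\Sigma]$ and $N(\Sigma)=K[\Sd\Sigma]$. If $\Sigma'\subseteq\Sigma$, then setting $y_F=0$ for $F\notin\Sigma'$ defines surjective homomorphisms of graded $A$-algebras $M(\Sigma)\to M(\Sigma')$ and $N(\Sigma)\to N(\Sigma')$. These restriction maps fix the standard monomials with top in $\Sigma'$ and kill the others. We record three facts.

(i) There are natural isomorphisms
\[
M(\Sigma)=\varprojlim_{F\in\Sigma}M(\overline F)\quad\text{and}\quad N(\Sigma)=\varprojlim_{F\in\Sigma}N(\overline F).
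\]
Indeed, let $(u_F)_{F\in\Sigma}$ be a family compatible with restriction. A standard monomial with top $E$ has the same coefficient in $u_F$ as in $u_E$, for all $F\geq E$. So the family comes from a unique element of $M(\Sigma)$, respectively $N(\Sigma)$.

(ii) If $|F|=r$, then $M(\overline F)$ and $N(\overline F)$ are finitely generated graded free modules over $A_r=A/(z_{r+1},\ldots,z_d)$. The first is a polynomial ring in $r$ variables, on which $z_1,\ldots,z_r$ act as the elementary symmetric polynomials. The second is the Stanley--Reisner ring of a triangulated ball, hence Cohen--Macaulay by Reisner's criterion, and $z_1,\ldots,z_r$ act on it as a sop by \cite[Proposition III.4.3]{St1}. On both, $z_i$ acts as zero for $i>r$.

(iii) If $|F|=r\geq1$ and $\partial F=\overline F\setminus\{F\}$, then
\[
M(\partial F)=M(\overline F)/z_rM(\overline F)\quad\text{and}\quad N(\partial F)=N(\overline F)/z_rN(\overline F).
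\]
This holds because $z_r$ acts on $M(\overline F)$ and on $N(\overline F)$ as $y_F$, and the multiples of $y_F$ are spanned by the standard monomials with top $F$.

By induction on $|F|$ we now construct isomorphisms of graded $A$-modules $\varphi_F\colon M(\overline F)\to N(\overline F)$ which commute with the restriction maps and satisfy $\varphi_{gF}=g\varphi_Fg^{-1}$ for $g\in H$. By (i), their limit is the desired isomorphism.

Let $\varphi_\emptyset$ be the identity of $K$. Let $r\geq1$, suppose that the maps have been defined for all faces of rank less than $r$, and choose one face $F$ from each orbit of faces of rank $r$. By (i), the maps $\varphi_E$ with $E<F$ define an $H_F$-equivariant isomorphism $\varphi_{\partial F}\colon M(\partial F)\to N(\partial F)$. Since $M(\overline F)$ is free over $A_r$ and $N(\overline F)\to N(\partial F)$ is a surjection of $A_r$-modules, $\varphi_{\partial F}$ lifts to a degree preserving $A_r$-linear map $\psi\colon M(\overline F)\to N(\overline F)$. The average
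\[
\varphi_F=\frac1{|H_F|}\sum_{g\in H_F}g\psi g^{-1}
\]
is again a lift of $\varphi_{\partial F}$, and it is $H_F$-equivariant.

By (iii), $\varphi_F$ is an isomorphism modulo $z_r$. So it is surjective, by the graded Nakayama lemma. Since $N(\overline F)$ is free over $A_r$, the kernel $L$ of $\varphi_F$ is a direct summand. Hence $L/z_rL=0$, and so $L=0$. Thus $\varphi_F$ is an isomorphism. Being a lift of $\varphi_{\partial F}$, it is compatible with all $\varphi_E$ for $E<F$.

For $g\in H$ we set $\varphi_{gF}=g\varphi_Fg^{-1}$. This is well defined because $\varphi_F$ is $H_F$-equivariant. It lifts $g\varphi_{\partial F}g^{-1}=\varphi_{\partial(gF)}$, so it is compatible with restriction as well. This completes the induction.
\end{proof}

By \cite{BM}, the equivariant statement fails without some hypothesis on the characteristic. For Betti numbers no hypothesis is needed, even equivariantly. For $T\subseteq[d]$, let $(\Sd\Delta)_T$ be the order complex of $\{F\in\Delta:|F|\in T\}$. Parts (a) and (b) of the following corollary prove \cite[Conjecture 6.1]{AR}.

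\begin{Corollary}
\label{betti}
Let $\Delta$ be a simplicial poset, $H$ a group of automorphisms of $\Delta$, and $K$ any field. Then for all $i$ and $j$:
\begin{enumerate}
\item[(a)] $\Tor_i^A(K[\Delta],K)_j$ and $\Tor_i^A(K[\Sd\Delta],K)_j$ have the same class in the Grothendieck group of finite dimensional $KH$-modules.
\item[(b)] We have
\[
\dim_K\Tor_i^A(K[\Delta],K)_j=\sum_{T}\dim_K\widetilde H^{|T|-i-1}((\Sd\Delta)_T;K),
\]
where $T$ runs over the subsets of $[d]$ whose elements add up to $j$.
\item[(c)] We have
\[
\ell(K[\Delta]/(p_1,\ldots,p_d))=\sum_{T\subseteq[d]}\dim_K\widetilde H^{|T|-1}((\Sd\Delta)_T;K).
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) In characteristic zero this is immediate from Theorem~\ref{iso}. Let $\chara K=p>0$. By Brauer's theorem, the class of a $KH$-module is determined by the characteristic polynomials of the elements of order prime to $p$; see \cite[Sections 14.6 and 18.2]{Se}. If $g$ is such an element, then Theorem~\ref{iso} applied to $\langle g\rangle$ shows that the two $\Tor$ modules are isomorphic over $K\langle g\rangle$.

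(b) Give $y_F$ and $z_{|F|}$ the multidegree $e_{|F|}\in\mathbb N^d$. The colorful Hochster formula \cite[Section 3]{AR} states that $\Tor_i^A(K[\Sd\Delta],K)$ is concentrated in the multidegrees $\sum_{t\in T}e_t$ with $T\subseteq[d]$, and that its component in this multidegree is $\widetilde H^{|T|-i-1}((\Sd\Delta)_T;K)$. Together with Theorem~\ref{iso} this gives (b).

(c) Take $i=0$ in (b) and sum over $j$.
\end{proof}

For a simplicial complex with $e$ faces of cardinality $d$, it is shown in \cite[Corollary 3.3]{HM} that the length in (c) equals $d!\,e$ exactly when $K[\Delta]$ is Cohen--Macaulay. Part (c) gives its value in all remaining cases and shows how it depends on $K$. For example, let $\Delta$ consist of two disjoint edges. The sets $T=\emptyset,\{1\},\{2\},\{1,2\}$ contribute $1,3,1,0$, so the length is $5$, whereas $d!\,e=4$.

\end{document}
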